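\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}

\title{Point sets with many rich lines: a larger family,\\ and a classification under small doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Currier showed that Cartesian products of boxes in a number field attain the Szemer\'edi--Trotter bound. We extend this to all dense subsets of a three-parameter family of \emph{projective boxes}. The family includes $n$-point sets that have only $O(n^{11/12})$ points in any projective image of a Cartesian product of size $O(n)$. We then prove two converses. An extremal set of bounded doubling is covered by boundedly many translates of a number-field grid of comparable size. An extremal set whose homogeneous coordinates have bounded doubling has a positive proportion of its points in a projective box of comparable size.
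\end{abstract}
\maketitle

\section{Introduction}

Let $L_r(P)$ be the number of \emph{$r$-rich} lines of a planar set $P$, that is, lines containing at least $r$ of its points. The Szemer\'edi--Trotter theorem \cite{ST}, extended to $\C^2$ in \cite{To,Za}, bounds the number of point-line incidences by
\begin{equation}\label{ST}
I(P,L)\lesssim (|P||L|)^{2/3}+|P|+|L|.
\end{equation}
Hence $L_r(P)\lesssim n^2/r^3$ when $|P|=n$ and $2\le r\le\sqrt n$. We study the sets that attain this bound up to a constant factor.

\subsection*{Previous results}
Erd\H os, Elekes \cite{El}, and Sheffer and Silier \cite{SS} showed that integer grids attain the bound. Guth and Silier \cite{GS} found examples over quadratic fields, and Currier \cite{Cu1} over all number fields. The most general construction, which includes all of these, is Currier's \cite{Cu2}. For a $\Z$-independent set $\Lambda=\{\lambda_1,\dots,\lambda_d\}\subset\C$ put
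\[
A_m(\Lambda)=\Big\{\sum a_i\lambda_i: a_i\in\Z,\ |a_i|\le m^{1/d}/3\Big\},
\]
and call $\Lambda$ \emph{nice} if its $\Z$-span is closed under multiplication. Currier proved that for nice $\Lambda$ and $0<\alpha\le1/2$, the set $A_{n^\alpha}(\Lambda)\times A_{n^{1-\alpha}}(\Lambda)$ has $\gtrsim_\Lambda n^2/r^3$ lines that are $r$-rich, for all $r\le c_\Lambda n^\alpha$.

All these examples are Cartesian products of generalized arithmetic progressions. Dasu, Sheffer and Shen \cite[Problem 1.2]{DSS} asked whether every extremal example has this form, up to simple transformations such as projective maps and replacing a fraction of the points. They described the extremal line sets for a product of two arithmetic progressions, and bounded the concurrent families of rich lines for products of generalized progressions. Other structural results appear in \cite{SS,KaS,CSY}. To our knowledge it was not known which generalized progressions are extremal, nor whether number fields are necessary.

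\subsection*{New results}
For each number field $F\subset\C$, of degree $d$, fix a $\Z$-basis $\omega_1=1,\omega_2,\dots,\omega_d$ of its ring of integers $\cO$. Put
\[
\cO(T)=\Big\{\sum a_i\omega_i:a_i\in\Z,\ |a_i|\le T\Big\}.
\]
A \emph{grid over $F$} is a set $g(\cO(T_1)\times\cO(T_2))$ with $g\in GL_2(\C)$ and $1\le T_1\le T_2$. Its \emph{volume} is $(T_1T_2)^d$ and its \emph{width} is $T_1^d$. A \emph{projective box over $F$} is a set
\[
\cP(T_0,T_1,T_2)=\{[x_0:x_1:x_2]: x_i\in\cO(T_i),\ x_0\ne0\},\qquad 1\le T_0\le T_1\le T_2 .
\]
Its \emph{volume} is $(T_0T_1T_2)^d$ and its \emph{width} is $(T_0T_1)^d$. We identify $[1:x:y]$ with $(x,y)$. Thus a projective box lies in $\C^2$, and in $\R^2$ if $F$ is real. Note that $\cP(1,T_1,T_2)\supset\cO(T_1)\times\cO(T_2)$.

\begin{theorem}[Construction]\label{thm:con}
Let $\cP$ be a projective box over $F$ of volume $N$ and width $W$. Then $|\cP|\asymp_F N$, and the following hold.
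\begin{enumerate}
\item[(a)] For each $\delta>0$ there is $c=c(F,\delta)>0$ such that every $P\subset\cP$ with $|P|\ge\delta N$ satisfies
\[
L_r(P)\ge cN^2/r^3\qquad\text{for all }\ 2\le r\le c\min(\sqrt N,W).
\]
\item[(b)] If $T_0=T_1=T_2$, then any $m$ concurrent or parallel lines together contain $O_F(N^{2/3}m^{1/2})$ points of $\cP$.
\end{enumerate}
\end{theorem}

A nice basis consists of algebraic integers and spans a number field, so $A_m(\Lambda)$ is a subset of positive density of $\cO(C_\Lambda m^{1/d})$. Currier's theorem therefore follows from the case $T_0=1$ of (a).

Now take $F=\Q$, $T_0=T_1=T_2$ and $r\asymp N^{1/3}$. Part (a) gives $n$ points and $n$ lines in $\R^2$ with $\asymp n^{4/3}$ incidences. A Cartesian product of size $O(n)$ is covered by $O(\sqrt n)$ parallel lines, so by (b) each projective image of it contains only $O(n^{11/12})$ of these points. This answers the question of Dasu, Sheffer and Shen negatively, for the transformations mentioned above.

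Our main results are the two converses below. The first shows that, among sets of bounded doubling, Currier's examples are essentially the only ones.

\begin{theorem}[Affine classification]\label{thm:aff}
For every $K\ge1$ there are a constant $C$ and a finite set $\cF$ of number fields with the following property. Let $P\subset\C^2$ have $n$ points, and suppose that
\[
|P+P|\le Kn,\qquad L_r(P)\ge \frac{n^2}{Kr^3}\quad\text{for some }\ C\le r\le \sqrt n/C.
\]
Then $P$ is covered by at most $C$ translates of a grid over some $F\in\cF$, of volume at most $Cn$ and width at least $r/C$.
\end{theorem}

A projective box has homogeneous coordinates of bounded doubling. The second converse shows that Theorem~\ref{thm:con} accounts for every extremal set with this property.

\begin{theorem}[Projective classification]\label{thm:proj}
For every $K\ge1$ there are a constant $C$ and a finite set $\cF$ of number fields with the following property. Let $P\subset\mathbb P^2(\C)$ have $n$ points, and let $X\subset\C^3$ consist of one representative of each point. Suppose that
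\[
|X+X|\le Kn,\qquad L_r(P)\ge \frac{n^2}{Kr^3}\quad\text{for some }\ C\le r\le \sqrt n/C.
\]
Then, after a projective transformation, at least $n/C$ points of $P$ lie in a projective box over some $F\in\cF$, of volume at most $Cn$ and width at least $r/C$.
\end{theorem}

By Theorem~\ref{thm:con}(a), either conclusion implies that $L_s(P)\gtrsim_K n^2/s^3$ for \emph{every} $2\le s\le c_Kr$. So the descriptions are necessary and sufficient up to constants, and sharpness at one value of $r$ forces sharpness at all smaller scales. We also find that the hypothesis on $\Lambda$ in Currier's theorem cannot be weakened, except by scaling.

\begin{cor}\label{cor:nice}
Let $\Lambda\subset\C$ be finite and $\Z$-independent. Suppose that a sequence of sets $P=A_m(\Lambda)\times A_{m'}(\Lambda)$ satisfies $L_r(P)\gtrsim|P|^2/r^3$, where $r\to\infty$ and $r=o(|P|^{1/2})$. Then some nonzero complex multiple of $\Lambda$ is nice.
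\end{cor}

The proofs of Theorems~\ref{thm:aff} and~\ref{thm:proj} use compactness and give no explicit value of $C$. We do not solve the inverse problem for sets with no additive hypothesis.

\section{Tools}

\subsection{Geometry of numbers}
A \emph{body} is a compact convex set with nonempty interior that is symmetric about $0$. Let $\Gamma$ be a lattice in a real space of dimension $D$, and let $\cB$ be a body with successive minima $\lambda_1\le\dots\le\lambda_D$. Write $\#\cB=|\Gamma\cap\cB|$, and call $\cB$ \emph{spanning} if $\lambda_D\le1$. We use three standard facts, whose constants depend only on $D$.
\begin{enumerate}
\item[(G1)] $\#(t\cB)\asymp\prod_i\max(1,t/\lambda_i)$ for $t>0$ (see \cite{He} and \cite[Chapter 3]{TV}). Hence $\#(t\cB)\lesssim t^D\#\cB$ for $t\ge1$. If $\cB$ is spanning, then $\#(t\cB)\gtrsim t^D\#\cB$ for all $t>0$, and $\#(t\cB)\asymp t^D\#\cB$ for $t\ge\lambda_D$.
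\item[(G2)] $\vol(\cB)\prod_i\lambda_i\asymp\covol\Gamma$ (Minkowski's second theorem). Hence $\#\cB\asymp\vol(\cB)/\covol\Gamma$ if $\cB$ is spanning.
\item[(G3)] If $\cB'\subset\cB$ are bodies and $\vol\cB'\ge\eta\vol\cB$, then $\cB\subset O(1/\eta)\cB'$.
\end{enumerate}
For (G3), use John's theorem to make $\cB'$ comparable to the unit ball, and note that the convex hull of that ball and a point $x$ has volume $\gtrsim|x|$.

\begin{lemma}\label{lem:red}
Let $E$ be an $F$-vector space of dimension $e$, and let $\Gamma\subset E$ be a full lattice with $\cO\Gamma=\Gamma$. Let $\cB\subset E\otimes_\Q\R$ be a body with $\omega_a\cB\subset A\cB$ for all $a$. Choose $u_1,\dots,u_e\in\Gamma$ successively, with $u_i$ of least $\cB$-norm $\mu_i$ outside the $F$-span of its predecessors. The following hold, with constants depending on $F,e,A$.
\begin{enumerate}
\item[(i)] The successive minima of $\cB$ are comparable to $\mu_1,\dots,\mu_e$, each repeated $d$ times.
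\item[(ii)] If $\cB$ is spanning, there are an $F$-basis $v_1,\dots,v_e$ of $E$ and $1\le T_1\le\dots\le T_e$ such that $\Gamma\cap\cB\subset\sum_i\cO(T_i)v_i$ and $\prod_iT_i^d\lesssim\#\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
The choice of $u_i$ gives $\lambda_{(i-1)d+1}\ge\mu_i$. The vectors $\omega_au_j$ with $j\le i$ give $\lambda_{id}\le A\mu_i$. This proves (i).

Let $q$ be the index of $\sum\cO u_i$ in $\Gamma$. The cross-polytope with vertices $\pm\omega_au_i/(A\mu_i)$ lies in $\cB$, and has volume $\asymp q\vol\cB$ by (i) and (G2). So $q\lesssim1$, and by (G3) a bounded dilate of the cross-polytope contains $\cB$. Take $v_i=u_i/q$ and $T_i=C/\mu_i$ for a large constant $C$, and reorder.
\end{proof}

\subsection{Clusters of directions}
The next two lemmas adapt Solymosi's idea of adding points on neighbouring lines through the origin \cite{So}. That idea was extended to $\C$ in \cite{KR}, and to clusters of lines in \cite{KoS}. A \emph{bidisc} is the image of $\{|x|,|y|\le1\}$ under an element of $GL_2(\C)$.

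\begin{lemma}\label{lem:cluster}
Let $u_1,\dots,u_k\in\C^2$ be nonzero and pairwise non-proportional, and let $2\le M\le k$. For $k-M+1$ of the indices $i$ there is a bidisc $B_i$ containing at least $M$ of the vectors, including $u_i$, such that every point lies in fewer than $M$ of the sets $u_i+\frac1{10}B_i$.
\end{lemma}

\begin{proof}
Choose coordinates with $u_i=(x_i,s_ix_i)$ and $x_i\neq0$. For all but the $M-1$ indices with the smallest $|x_i|$, put
\[
B_i=\{(x,y):|x|\le2|x_i|,\ |y-s_ix|\le\eta_i\},
\]
where $\eta_i$ is least such that $B_i$ contains at least $M$ of $u_1,\dots,u_k$. Then $0<\eta_i<\infty$.

Suppose that $(x,y)\in u_j+\frac1{10}B_j$ for all $j\in J$, and take $i\in J$ with $\eta_i$ largest. For $j\in J$ we have $|x-x_j|\le|x_j|/5$ and $|y-s_jx|\le\eta_i/10$. Hence
\[
|x_j|\le\tfrac54|x|\le\tfrac32|x_i|,\qquad |x_j||s_j-s_i|\le\tfrac54|x||s_j-s_i|\le\eta_i/4 .
\]
The minimality of $\eta_i$ gives $|J|<M$.
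\end{proof}

Write $R^{(5)}=R+R+R+R+R$.

\begin{lemma}\label{lem:dir}
Let $R=-R$ be a finite subset of $\C^e$ containing $0$. If $k\ge2$ complex lines through $0$ each contain at least $f\ge2$ points of $R$, then $kf^2\lesssim|R^{(5)}|$, with an absolute constant.
\end{lemma}

\begin{proof}
After a generic projection we may assume $e=2$. Apply Lemma~\ref{lem:cluster} with $M=2$, where $u_i$ is a longest vector of $R$ on the $i$th line. Each $B_i$ contains all points of $R$ on two of the lines, so $2B_i$ contains $f^2$ points of $R+R$. Cover $2B_i$ by $O(1)$ translates of $\frac1{20}B_i$ and take differences within the most popular translate. This gives $\gtrsim f^2$ points of $R+R+R+R$ in $\frac1{10}B_i$. So each of the $k-1$ disjoint sets $u_i+\frac1{10}B_i$ contains $\gtrsim f^2$ points of $R^{(5)}$.
\end{proof}

\begin{lemma}\label{lem:ratio}
For $U,V\ge1$, there are $\gtrsim_F(UV)^d$ distinct ratios $a/b$ with nonzero $a\in\cO(U)$ and $b\in\cO(V)$.
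\end{lemma}

\begin{proof}
Let $R=\cO(U)\times\cO(V)$. Order the $m$ lines joining $0$ to other points of $R$ by decreasing number of points. The first can be taken to be an axis. By Lemma~\ref{lem:dir}, the $j$th has $\lesssim\sqrt{|R|/j}$ points for $j\ge2$. At least $\frac49|R|$ points are off the axes, so $|R|\lesssim\sqrt{|R|m}$. There are $m-2\ge m/3\gtrsim|R|$ ratios.
\end{proof}

\section{The construction: proof of Theorem~\ref{thm:con}}

Constants in this section depend on $F$. By Lemma~\ref{lem:ratio}, the ratio $x_1/x_0$ takes $\gtrsim W$ values. Fixing one pair $(x_0,x_1)$ for each value and varying $x_2$ gives $|\cP|\gtrsim N$. The upper bound is clear.

For $a\in F\otimes\R$, let $|a|_F$ be the largest absolute value of its coordinates in the basis $(\omega_i)$. On $F^3\otimes\R$ define
\[
\|x\|=\max_i|x_i|_F/T_i,\qquad \|w\|_*=\max_iT_i|w_i|_F .
\]
Since $|ab|_F\lesssim|a|_F|b|_F$, Lemma~\ref{lem:red} applies to both norms on any $F$-subspace, and
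\[
|w\cdot x|_F\lesssim\|w\|_*\|x\|,\qquad \|x\times y\|_*\lesssim N^{1/d}\|x\|\|y\|.
\]
For a line $\ell$ defined over $F$, other than $x_0=0$, define its \emph{height} $h(\ell)$ as the least value of $\|w\|_*^d$ over equations $w\cdot x=0$ of $\ell$ with $w\in\cO^3$. We need three estimates. Over $\Q$, estimates of this kind are familiar from counting rational points; see for example \cite{De}.

First, such a $w$ has $(w_1,w_2)\ne0$, so $h(\ell)\ge T_1^d$. For $H\ge T_1^d$, the number of $w$ with $\|w\|_*^d\le H$ is $\lesssim(H/T_0^d)(H/T_1^d)(1+H/T_2^d)$. Thus
\begin{equation}\label{eq:lines}
|\{\ell:h(\ell)\le H\}|\lesssim H^3/N+H^2/W .
\end{equation}

Second,
\begin{equation}\label{eq:online}
|\ell\cap\cP|\lesssim1+N/h(\ell).
\end{equation}
Indeed, suppose $\ell$ contains two points of $\cP$. Apply Lemma~\ref{lem:red}(i) to the corresponding plane in $F^3$, with its integral points and the norm $\|\cdot\|$. Then $\mu_1,\mu_2\le1$, and $|\ell\cap\cP|\lesssim(\mu_1\mu_2)^{-d}$ by (G1). Also $h(\ell)\le\|u_1\times u_2\|_*^d\lesssim N(\mu_1\mu_2)^d$.

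Third, summing \eqref{eq:lines} and \eqref{eq:online} over dyadic ranges of heights gives
\begin{equation}\label{eq:cover}
\Big|\cP\cap\bigcup_{h(\ell)\le H}\ell\Big|\lesssim H^2+NH/W\qquad(H\le N).
\end{equation}

\begin{proof}[Proof of (a)]
Let $1\le\rho\le c_0\min(\sqrt N,W)$, where $c_0=c_0(F,\delta)\le1$ is small. By \eqref{eq:cover}, at least $\delta N/2$ points of $P$ lie on no line of height at most $\rho$. Let $[x]$ be such a point, with $x\in\cO^3$ and $\|x\|\le1$. Apply Lemma~\ref{lem:red}(i) to the lattice $\{w\in\cO^3:w\cdot x=0\}$ and the norm $\|\cdot\|_*$. By the choice of the point, $\mu_1^d>\rho$.

For large $S$ there are $\asymp S^{3d}/N$ vectors $w\in\cO^3$ with $\|w\|_*\le S$, and $w\cdot x$ takes $O(S^d)$ values on them. Taking differences, our lattice has $\gtrsim S^{2d}/N$ vectors of norm at most $2S$. By (G1), $(\mu_1\mu_2)^d\lesssim N$. In particular $\mu_2^d\lesssim N/\rho$.

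We may therefore choose $S\ge\mu_2$ with $S^d\asymp N/\rho$. By Lemma~\ref{lem:ratio}, the vectors $au_1+bu_2$ with $a\in\cO(S/\mu_1)$ and $b\in\cO(S/\mu_2)$ define
\[
\gtrsim S^{2d}/(\mu_1\mu_2)^d\gtrsim N/\rho^2
\]
distinct lines through $[x]$, all of height $O(N/\rho)$. Let $L$ be the set of all lines obtained as $x$ varies. By \eqref{eq:lines} and $\rho\le W$, there are constants $c_1\le1\le C_1$, depending only on $F$, with
\[
I(P,L)\ge c_1\delta N^2/\rho^2,\qquad |L|\le C_1N^2/\rho^3 .
\]

We may assume $\delta\le1$. Take $\rho=2C_1r/(c_1\delta)$, which is allowed if $c$ is small. Lines with fewer than $r$ points contribute at most $r|L|\le\frac12I(P,L)$ incidences. So the set $L'$ of $r$-rich lines has $I(P,L')\gtrsim_\delta N^2/r^2$. As in \cite{Cu2}, we finish with \eqref{ST}. The term $|P|$ is negligible because $r\le c\sqrt N$, and so $|L'|\gtrsim_\delta N^2/r^3$.
\end{proof}

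\begin{proof}[Proof of (b)]
We may assume $m\le N$. For lines through a given point of $\mathbb P^2(\C)$, some two coordinates of $w$ determine the third. So $O(H^2/N^{2/3})$ of these lines have height at most $H$. For $H\le N$ they cover $O(N^{1/3}H)$ points of $\cP$, by \eqref{eq:online} and dyadic summation. Every other line contains $O(N/H)$ points, since a line not defined over $F$ contains at most one. The total is $O(N^{1/3}H+mN/H)$. Take $H=N^{1/3}m^{1/2}$.
\end{proof}

\section{The affine classification}

A \emph{progression} in $\C^e$ of \emph{rank} $D$ is a set $\varphi(\Z^D\cap\cB)$, where $\varphi:\Z^D\to\C^e$ is a homomorphism and $\cB\subset\R^D$ is a body. Its \emph{weight} is $\#\cB$. By Freiman's theorem for torsion-free groups \cite[Chapter 5]{TV}, a finite set $X$ with $|X+X|\le K|X|$ lies in a translate of a progression of rank $O_K(1)$ and weight $O_K(|X|)$.

We shall work with sequences of counterexamples. All objects then depend on a hidden index $\nu\to\infty$. Implied constants may depend on the sequence but not on $\nu$, and assertions are made for large $\nu$. We begin with a standard rank reduction.

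\begin{lemma}\label{lem:reg}
Suppose that $|X|\to\infty$, and that $X\subset\C^e$ is covered by $O(1)$ translates of a progression of bounded rank and weight $O(n)$. Along a subsequence, the progression can be chosen to have fixed rank $D\ge1$ and to satisfy:
\begin{enumerate}
\item[(R1)] $\lambda_D(\cB)\to0$;
\item[(R2)] for each fixed $t$, the map $\varphi$ is injective on $\Z^D\cap t\cB$ for large $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $D$ minimal over all subsequences and all such coverings. Then $D\ge1$ because $|X|\to\infty$.

Suppose $\lambda_D\gtrsim1$ along a subsequence. Let $\Pi$ be the hyperplane spanned by independent vectors attaining the first $D-1$ minima. By (G1), $|\Z^D\cap\cB\cap\Pi|\gtrsim\#(2\cB)$. By Ruzsa's covering lemma, $\Z^D\cap\cB$ is covered by $O(1)$ translates of $\Z^D\cap2\cB\cap\Pi$. This contradicts minimality.

Suppose (R2) fails for some $t$. Since $\C^e$ is torsion-free, along a subsequence there is a primitive $v\in\ker\varphi\cap2t\cB$. Pass to the lattice $\Z^D/\Z v$ and the image of $\cB$. Each lattice point of this image lifts to a lattice point of $\cB+[0,1]v\subset(1+2t)\cB$. So the weight is still $O(n)$, again contradicting minimality.
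\end{proof}

Both classifications rest on the following statement.

\begin{prop}\label{prop:key}
For every $K\ge1$ there are a constant $C$ and a finite set $\cF$ of number fields with the following property. Let $Q\subset\C^2$ be a progression of rank at most $K$ and weight at most $Kn$, and let $C\le r\le\sqrt n/C$. Suppose that at least $n/(Kr^2)$ lines through $0$ each contain at least $r/K$ points of $Q$. Then $Q$ is covered by at most $C$ translates of a grid over some $F\in\cF$, of volume at most $Cn$.
\end{prop}

The plan is to find clusters of boundedly many rich lines that span only $O(r^2)$ lattice points. The cross-ratios in a cluster generate a number field that acts on $\Q^D$. We show that $\Q^D$ has dimension two over this field, and then combine the clusters.

\begin{proof}
Suppose the statement fails for some $K$. Enumerate the number fields in $\C$, and take a counterexample for $C=\nu$ and $\cF$ the set of the first $\nu$ fields. Then $r\to\infty$ and $n/r^2\to\infty$. It suffices to obtain the conclusion along a subsequence, with a fixed field and a fixed constant.

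Apply Lemma~\ref{lem:reg} to $Q$. Each of the given lines contains $\gtrsim r$ points of one of the translates. Taking differences and doubling $\cB$, we may assume that $Q=\varphi(\Z^D\cap\cB)$ satisfies (R1), (R2) and $\#\cB\lesssim n$, and that there are $\gtrsim n/r^2$ lines $\theta$ through $0$ for which
\[
X_\theta=\{v\in\Z^D\cap\cB:\varphi(v)\in\theta\}
\]
has size $\gtrsim r$. Extend $\varphi$ to a real-linear map $\R^D\to\C^2$. Let $V_\theta$ be the $\Q$-span of $X_\theta$, and let $\Gamma_\theta=\Z^D\cap V_\theta$. Then $\varphi(V_\theta)\subset\theta$ and $\Gamma_\theta\cap\cB=X_\theta$.

\medskip\noindent\textbf{Step 1: we may assume $\dim V_\theta\ge D/2$.}
Suppose that $k'$ of the lines have $\dim V_\theta\le(D-1)/2$. Fix $0<t<1$, and let $R=\varphi(\Z^D\cap t\cB)$. By (G1), each of these lines contains $\gtrsim t^{(D-1)/2}r$ points of $R$, a number that tends to infinity. By (R1) and (G1), $|R^{(5)}|\lesssim t^Dn$. Lemma~\ref{lem:dir} gives $k'\lesssim1+tn/r^2$, with a constant independent of $t$. For small $t$ this is at most half of the lines. Discard them.

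\medskip\noindent\textbf{Step 2: small clusters.}
Let $M\ge3$ be a large constant, to be fixed in Step 5. Until then, implied constants do not depend on $M$. All constants are uniform in $\theta$.

Choose $z_\theta\in X_\theta$ with $\varphi(z_\theta)$ longest. Apply Lemma~\ref{lem:cluster} to the vectors $\varphi(z_\theta)$, and define the bodies
\[
\cC_\theta=\cB\cap\varphi^{-1}(B_\theta).
\]
The sets
\begin{equation}\label{eq:pieces}
z_\theta+\big(\Z^D\cap\tfrac1{10}\cC_\theta\big)
\end{equation}
lie in $\Z^D\cap2\cB$ and cover each point fewer than $M$ times. Hence $\sum_\theta\#\cC_\theta\lesssim Mn$. So there are $\gtrsim n/r^2$ lines $\theta$ with
\begin{equation}\label{eq:small}
\#\cC_\theta\lesssim Mr^2 .
\end{equation}
Call these lines \emph{good}.

In Steps 3--5, fix a good $\theta$ and write $\cC=\cC_\theta$. A bidisc is closed under multiplication by complex numbers of modulus at most $1$. So there are distinct lines $\theta_1,\dots,\theta_M$ with $X_{\theta_j}\subset\cC$. Write $X_j,V_j,\Gamma_j$ for the objects attached to $\theta_j$.

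\medskip\noindent\textbf{Step 3: projections.}
Let $i\ne j$ and fix $t\ge1$. By (R2) and $\theta_i\cap\theta_j=\{0\}$, the sums of an element of $\Gamma_i\cap t\cC$ and an element of $\Gamma_j\cap t\cC$ are all distinct. By (G1) and \eqref{eq:small},
\[
t^{\dim V_i+\dim V_j}\,r^2\lesssim|\Z^D\cap(V_i+V_j)\cap2t\cC|\lesssim t^{\dim(V_i+V_j)}Mr^2 .
\]
Taking $t$ large in terms of $M$ gives $V_i\cap V_j=0$. By Step 1,
\[
\Q^D=V_i\oplus V_j,\qquad \dim V_j=D/2 .
\]
In particular $\cC$ is spanning, and $\vol\cC\lesssim Mr^2$.

Call a $\Q$-linear endomorphism $T$ of $\Q^D$ \emph{tame} if $T\cC\subset A\cC$ and $qT\Z^D\subset\Z^D$ for some positive integer $q\le A$. Here $A$ may depend on $M$, but not on $\nu$ or $\theta$. Any fixed rational polynomial expression in tame maps is tame.

We claim that the projection $\pi_{ij}$ onto $V_i$ along $V_j$ is tame. The lattice $\Gamma_i\oplus\Gamma_j$ has $\gtrsim r^2$ points in $2\cC$, and they span. By (G2), its index in $\Z^D$ is $O(M)$, which bounds the denominator of $\pi_{ij}$. The body
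\[
\cC'=(\cC\cap\operatorname{span}_\R V_i)+(\cC\cap\operatorname{span}_\R V_j)\subset2\cC
\]
contains $X_i+X_j$, so it has volume $\gtrsim r^2$. By (G3), $\cC\subset O(M)\cC'$. Since $\pi_{ij}\cC'\subset\cC$, the claim follows.

We shall use the following principle:
\begin{equation}\label{eq:lift}
\text{if $T$ is tame and $\varphi T=0$, then $T=0$.}
\end{equation}
Indeed, $qT$ maps the spanning set $\Z^D\cap\cC$ into $\Z^D\cap A^2\cB\cap\ker\varphi$, which is $\{0\}$ by (R2).

\medskip\noindent\textbf{Step 4: the field.}
Choose coordinates on $\C^2$ in which $\theta_1$ is the $x$-axis, $\theta_2$ is the $y$-axis, and $\theta_j$ has slope $s_j$ for $j\ge3$, with $s_3=1$. Let $p_{ij}$ be the projection of $\C^2$ onto $\theta_i$ along $\theta_j$. Then $\varphi\pi_{ij}=p_{ij}\varphi$. We have $p_{j2}(x,y)=(x,s_jx)$ and $p_{31}(x,y)=(y,y)$. So the tame maps
\[
S_j=\pi_{12}\pi_{31}\pi_{j2}+\pi_{21}\pi_{j2}\pi_{31}\qquad(3\le j\le M)
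\]
satisfy $\varphi S_j=s_j\varphi$.

It follows that $s_j$ is a root of the characteristic polynomial of $S_j$. By tameness, this polynomial has bounded rational coefficients with bounded denominators. Hence $(s_3,\dots,s_M)$ lies in a finite set of tuples of algebraic numbers, independent of $\nu$ and $\theta$. For each such tuple, fix finitely many generators of its ideal of polynomial relations over $\Q$.

By \eqref{eq:lift}, the $S_j$ commute with each other and satisfy these relations. So the assignment $s_j\mapsto S_j$ makes $\Q^D$ a vector space over the number field
\[
F=\Q[s_3,\dots,s_M],
\]
and $\varphi$ is $F$-linear on $\Q^D$. There are finitely many possibilities for $F$, and the basis elements $\omega_a$ act tamely.

Again by \eqref{eq:lift}, the projections $\pi_{ij}$ commute with every $S_l$, and $\pi_{j2}=\pi_{12}+S_j\pi_{21}\pi_{32}$ for $j\ge3$. The map $\pi_{21}\pi_{32}$ restricts to an $F$-linear isomorphism $V_1\to V_2$. Using it, and writing $Y=V_1$, we may identify
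\[
\Q^D=Y\oplus Y,\qquad V_1=Y\oplus0,\quad V_2=0\oplus Y,\quad V_j=\{(y,s_jy):y\in Y\}\quad(j\ge3).
\]

\medskip\noindent\textbf{Step 5: $\dim_FY=1$.}
Otherwise, choose an $F$-subspace $0\ne Y'\ne Y$. Let $U=Y'\oplus Y'$, and let $\pi:\Q^D\to\Q^D/U$ be the quotient map. Keep $\nu$ fixed, and for large $t$ put
\[
R_1=\Z^D\cap U\cap2t\cC,\qquad R_2=\pi(\Z^D\cap t\cC),\qquad a=|R_1^{(5)}|,\qquad b=|R_2^{(5)}| .
\]
Take $t\ge1$ so large that $a,b\ge M$. (This step does not use $\varphi$, so $t$ may depend on $\nu$.) Lift each element of $R_2^{(5)}$ to $\Z^D\cap5t\cC$ and add the elements of $R_1^{(5)}$. The sums are distinct, so
\[
ab\le\#(15t\cC)\lesssim t^DMr^2 .
\]
Let $a_j=|R_1\cap V_j|$ and $b_j=|R_2\cap\pi(V_j)|$. Each fibre of $\pi$ on $\Gamma_j\cap t\cC$ has at most $a_j$ points, so
\[
a_jb_j\ge|\Gamma_j\cap t\cC|\gtrsim t^{D/2}r .
\]

Since $\C$ has infinite dimension over $F$, there are $F$-linear injections of $Y'$ and of $Y/Y'$ into $\C$. They embed $U$ and $\Q^D/U$ in $\C^2$, and send $V_j\cap U$ and $\pi(V_j)$ into the line $\theta_j$. By Lemma~\ref{lem:dir}, we have $a_j\lesssim\sqrt{a/M}$ for all but at most $M/3$ indices $j$. Likewise $b_j\lesssim\sqrt{b/M}$ for all but at most $M/3$ indices. For an index satisfying both bounds,
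\[
t^{D/2}r\lesssim\frac{\sqrt{ab}}{M}\lesssim\frac{t^{D/2}r}{\sqrt M}.
\]
The implied constants do not depend on $M$. Fix $M$ so large that this is impossible. From now on, constants may depend on $M$.

\medskip\noindent\textbf{Step 6: combining the clusters.}
The space $\Q^D$ has dimension two over $F$, and its image under the $F$-linear map $\varphi$ spans $\C^2$. So $\varphi$ is injective on $\Q^D$, and
\[
F=\{s\in\C:s\varphi(\Q^D)\subset\varphi(\Q^D)\}.
\]
Thus neither $F$ nor its action depends on the good line $\theta$. Pass to a subsequence on which $F$ is fixed.

By tameness, there is a constant $A$ such that the body
\[
\cD=\{v\in\cB:\omega_av\in A\cB\text{ for all }a\}
\]
contains $\cC_\theta$ for every good $\theta$. So $2\cD$ contains $\gtrsim n/r^2$ of the sets \eqref{eq:pieces}. Each has $\gtrsim\#(2\cC_\theta)\gtrsim r^2$ points, and their overlap is bounded. Since $\cD$ is spanning, (G2) gives $\vol\cD\gtrsim n\gtrsim\vol\cB$. By (G3), $\omega_a\cB\subset O(1)\cB$ for all $a$.

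Tameness also shows that the lattice $\Gamma=\cO\cdot\Z^D$ lies in $q^{-1}\Z^D$ for a bounded integer $q$. Hence $|\Gamma\cap\cB|\lesssim n$. By Lemma~\ref{lem:red}(ii),
\[
Q\subset\cO(T_1)\varphi(v_1)+\cO(T_2)\varphi(v_2),\qquad (T_1T_2)^d\lesssim n .
\]
The vectors $\varphi(v_1),\varphi(v_2)$ span $\C^2$, so the right side is a grid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aff}]
By Freiman's theorem, $P-P$ lies in a progression $Q$ of rank $O_K(1)$ and weight $O_K(n)$. Each direction contains at most $n/r$ lines that are $r$-rich, so these lines have at least $n/(Kr^2)$ directions. The line through $0$ in each such direction contains at least $r$ points of $Q$. By Proposition~\ref{prop:key}, the set $Q$, and hence $P$, is covered by $O_K(1)$ translates of a grid $g(\cO(T_1)\times\cO(T_2))$ of volume $O_K(n)$.

For large $C$ there are at least two such directions, so some $r$-rich line is not parallel to $g(0,1)$. It meets each translate in at most $|\cO(T_1)|$ points. Hence $r\lesssim_KT_1^d$.
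\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nice}]
The sets $P$ have bounded doubling, so Theorem~\ref{thm:aff} applies. Along a subsequence $F$ is fixed and $T_1\to\infty$. Some $r$-rich line is parallel to neither axis, so $m,m'\to\infty$.

Let $Y$ be the $\Q$-span of $\Lambda$. For $v=(\lambda,0)$ or $(0,\lambda)$ with $\lambda\in\Lambda$, two distinct integer multiples of $v$ lie in the same translate of the grid. Hence $Y\times Y\subset g(F^2)$. A coset of a proper $\Q$-subspace of $g(F^2)$ contains only an $O(1/T_1)$ fraction of the grid, which has $O(|P|)$ points. So $Y\times Y=g(F^2)$.

Therefore $FY=Y$ and $\dim_\Q Y=[F:\Q]$, which gives $Y=\xi F$ for some $\xi\ne0$. Then $\Lambda/\xi$ is a $\Q$-basis of $F$. Multiplying it by a common denominator of its structure constants makes it nice.
\end{proof}

\section{The projective classification: proof of Theorem~\ref{thm:proj}}

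As before, take a sequence of counterexamples, so that $r\to\infty$ and $n/r^2\to\infty$. It suffices to obtain the conclusion along a subsequence with a fixed field and constant. By Freiman's theorem and Lemma~\ref{lem:reg}, the set $X$ is covered by $O(1)$ translates of a progression $Q=\varphi(\Z^D\cap\cB)\subset\C^3$ of weight $O(n)$ satisfying (R1). In particular $|Q|\gtrsim n$ and $|X-X|\lesssim n$.

\medskip\noindent\textbf{Step 1: projecting from typical points.}
Let $L$ be a set of $\lceil n^2/(Kr^3)\rceil$ lines that are $r$-rich. Call a point of $P$ \emph{popular} if it lies on at least $r|L|/(2n)\asymp n/r^2$ lines of $L$. Popular points account for $\gtrsim n^2/r^2$ incidences. Both $n$ and $|L|$ are $o(n^2/r^2)$, so by \eqref{ST} there are $\gtrsim n$ popular points. Since two lines meet only once,
\begin{equation}\label{eq:pop}
\text{every line contains $O(n/r)=o(n)$ popular points.}
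\end{equation}

The sets $(X-X)\cap\C x$ for $x\in X$ are disjoint apart from $0$. So $\gtrsim n$ of the $x$ that represent popular points satisfy $|(X-X)\cap\C x|=O(1)$. For such $x$, the map $\pi_x:\C^3\to\C^3/\C x\cong\C^2$ is $O(1)$-to-one on $X$. The lines of $L$ through $[x]$ give $\gtrsim n/r^2$ distinct lines through $0$, each containing $\gtrsim r$ points of $\pi_x(X)$. Taking differences, each contains $\gtrsim r$ points of the progression $\pi_x\varphi(\Z^D\cap2\cB)$.

By Proposition~\ref{prop:key}, the set $\pi_x(Q)$ is covered by $C_0$ translates of a grid $g_x(\cO(T_{1,x})\times\cO(T_{2,x}))$ of volume $O(n)$. Here $C_0$ is a fixed integer, and the field belongs to a fixed finite set. Along a subsequence, one fixed field $F$ occurs for $\gtrsim n$ of these $x$. Call them \emph{typical}.

\medskip\noindent\textbf{Step 2: an $\cO$-invariant hull.}
For typical $x$, put $\psi_x=g_x^{-1}\pi_x$, and let $\cG_x\subset F^2\otimes\R$ be the box $\{|y_i|_F\le T_{i,x},\ i=1,2\}$. Let $v\in\Z^D\cap C_0^{-1}\cB$. Two of $0,v,\dots,C_0v$ are sent by $\pi_x\varphi$ into the same translate of the grid. So, with $q=C_0!$,
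\[
\psi_x\varphi(v)\in q^{-1}\cO^2\cap2\cG_x .
\]
By (R1), the covering radius of $\Z^D$ in the $\cB$-norm tends to $0$. Hence these vectors $v$ generate $\Z^D$, and their convex hull contains $(2C_0)^{-1}\cB$. It follows that $\psi_x\varphi(\Z^D)\subset q^{-1}\cO^2$, and that the induced real-linear map $\R^D\to F^2\otimes\R$ sends $\cB$ into $4C_0\cG_x$.

Let $E\subset\C^3$ be the $F$-span of $\varphi(\Z^D)$, of dimension $e\le D$, and let $\Gamma$ be its $\cO$-span. Let $\tilde\varphi:\R^D\to E\otimes_\Q\R$ be the real-linear map induced by $\varphi$. Put
\[
\cE=\sum_{a=1}^d\omega_a\tilde\varphi(\cB),\qquad R_t=\Gamma\cap t\cE,\qquad m=|R_1| .
\]
Then $\cE$ is a spanning body for $\Gamma$, and $\omega_a\cE\subset O(1)\cE$. Also $Q\subset R_1$, so $m\gtrsim n$.

For typical $x$, the $F$-linear map $\psi_x:E\to F^2$ sends $\Gamma$ into $q^{-1}\cO^2$ and $\cE$ into $O(1)\cG_x$. Thus
\begin{equation}\label{eq:image}
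|\pi_x(R_t)|\lesssim t^{2d}n\qquad(t\ge1).
\end{equation}
The image $\psi_x(E)$ contains nonzero points of two distinct complex lines through $0$, so it is all of $F^2$. Hence $\dim_F(E\cap\C x)=e-2$.

\medskip\noindent\textbf{Step 3: the case $e=2$.}
Here $\pi_x$ is injective on $E$, so $m\lesssim n$ by \eqref{eq:image}. Lemma~\ref{lem:red}(ii) gives $Q\subset\cO(T_1)v_1+\cO(T_2)v_2$ with $(T_1T_2)^d\lesssim n$. Some translate $v_0+Q$ contains $\gtrsim n$ typical vectors. By \eqref{eq:pop} these span $\C^3$, so $v_0,v_1,v_2$ is a basis of $\C^3$. In this basis the corresponding points lie in $\cP(1,T_1,T_2)$.

\medskip\noindent\textbf{Step 4: the case $e\ge3$.}
Take distinct typical $x,x'$. The map $\psi_x$ embeds $E\cap\C x'$ in the intersection of $F^2$ with a complex line through $0$. This intersection has $F$-dimension at most $1$, so $e=3$.

By (G1), $|R_t|\gtrsim t^{3d}m$. Compare this with \eqref{eq:image} and take differences in the largest fibre of $\pi_x$. For every typical $x$ we obtain
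\[
|R_{2t}\cap\C x|\gtrsim t^dm/n .
\]
Since $m\gtrsim n$, we can fix a constant $t$ for which this lower bound is at least $2$. Then every typical point has a nonzero representative in $R_{2t}$. Moreover, Lemma~\ref{lem:dir} gives
\[
n(m/n)^2\lesssim|R_{10t}|\lesssim m,
\]
so $m\lesssim n$.

Lemma~\ref{lem:red}(ii), applied to $2t\cE$, now gives $R_{2t}\subset\sum_{i=0}^2\cO(T_i)v_i$ with $1\le T_0\le T_1\le T_2$ and $(T_0T_1T_2)^d\lesssim n$. By \eqref{eq:pop}, the $v_i$ form a basis of $\C^3$, and only $o(n)$ typical points have $v_0$-coordinate zero. In this basis the remaining typical points lie in $\cP(T_0,T_1,T_2)$.

\medskip\noindent\textbf{Step 5: the width.}
In both cases, $\gtrsim n$ popular points lie in a projective box of volume $O(n)$. If its width is $W$, the box is covered by $O(W)$ lines through $[0:0:1]$. By \eqref{eq:pop}, $n\lesssim Wn/r$, so $W\gtrsim r$. This completes the proof. \qed

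\end{document}
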